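# Covariate Balance as a Substitute for Smoothness in Regression Discontinuity Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a single predetermined covariate can replace both the continuity assumption and the smoothness bound in a sharp regression discontinuity (RD) design. The requirement is a qualitative form of positive dependence, which holds when the score, the covariate and each potential outcome are affiliated. In any window around the cutoff, the bias of the difference in means is then at most the imbalance in the covariate divided by its covariance with the outcome. Covariate balance therefore implies continuity of the potential outcome distributions. When balance fails, we obtain the sharp identified set. Our main result is a two-sided confidence interval that selects its window by a balance test and needs no bandwidth or smoothness constant. For bounded outcomes it is valid at every sample size and for every distribution of the score, including discrete scores and scores subject to monotone sorting. At every design satisfying a nondegeneracy condition, its expected length is within a constant factor of the shortest that any valid interval can achieve at that design, with no logarithmic cost of adaptation.

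## 1 Introduction

Inference in an RD design usually rests on two assumptions that the data cannot confirm. Identification uses continuity of the mean potential outcomes at the cutoff (Hahn, Todd and van der Klaauw, 2001). Uniformly valid inference also uses a numerical bound on their smoothness (Armstrong and Kolesár, 2018a; Imbens and Wager, 2019). Continuity alone permits no informative test (Kamat, 2018; Bertanha and Moreira, 2020), and the smoothness bound cannot be learned from the data (Low, 1997; Armstrong and Kolesár, 2018a).

Predetermined covariates have two established uses. The first is to improve precision (Calonico, Cattaneo, Farrell and Titiunik, 2019). Ma and Yu (2020, MY hereafter) treat covariate balance as side information and impose it through empirical likelihood weights, and Ma, Sasaki and Yu (2026) extend this approach to general estimands. The second use is to check the design (Lee, 2008). Under the standard assumptions this check is inconclusive: balance does not imply that the design is valid, and adjustment does not repair an imbalanced design (Cattaneo, Keele and Titiunik, 2021). MY's Theorem 7 shows that the coverage of their confidence set is locally insensitive to imbalance, although its limit is generally below the nominal level.

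This paper asks when the balance that we observe controls the bias that we do not. We assume that higher scores go with higher potential outcomes in the likelihood ratio order, and that the covariate is stochastically increasing in the score and the potential outcome. This assumption involves no constants and no conditional independence. For variables in $[0,1]$, Theorem 1 shows that in every window
$$
0\le\text{bias}\le\frac{\text{covariate imbalance}}{\text{covariance of outcome and covariate}}.
$$
Both quantities on the right are observable. Theorem 2 gives the sharp identified set when the imbalance does not vanish at the cutoff.

Theorems 3 and 4 are the main results. Let $\gamma$ be the covariance at the cutoff. Let $\omega_n$ be the smallest $\epsilon$ such that, on each side, we expect $\epsilon^{-2}$ observations at scores where the covariate mean is within $\epsilon$ of its value at the cutoff. Theorem 3 gives a confidence interval that is valid in finite samples over the whole model and has expected length $O(\omega_n/\gamma)$ at every design. Theorem 4 shows that at a nondegenerate design, every valid interval has expected length at least of order $\min\{1,\omega_n/\gamma\}$. This includes intervals tailored to that design.

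These results have a price. The dependence assumption is testable on each side of the cutoff but not across it. When the covariate regression has a nonzero slope, the optimal length is of order $n^{-1/3}$, against $n^{-2/5}$ under a known bound on the second derivative. Our numerical constants are conservative, and we claim optimality only up to constants.

**Related literature.** The closest work on inference is Kwon and Kwon (2020). Under monotonicity they obtain an adaptive interval in one direction, while their two-sided interval requires a Lipschitz constant. In our model the covariate supplies the other direction. Cattaneo, Frandsen and Titiunik (2015) introduced window selection by balance tests, assuming that treatment is as good as random in some window. We do not need such a window to exist. Eckles, Ignatiadis, Wager and Wu (2025) replace smoothness with a known distribution of noise in the score. For manipulated scores, Gerard, Rokkanen and Rothe (2020) derive bounds from the jump in the density, and Singh and Stewart (2025) identify the effect from two placebo variables and a completeness condition.

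The closest work on identification is D'Haultfœuille (2010), who derives sharp bounds in a sample selection model where selection is monotone in the outcome and an auxiliary variable. Theorem 2 is a relative of those bounds. Our upper bound on the effect is the monotone selection bound of Manski and Pepper (2000). Our lower bound is a nonparametric form of reverse regression (Goldberger, 1984) and an inequality version of control outcome calibration (Tchetgen Tchetgen, 2014). Pei, Pischke and Schwandt (2019) study balance tests on noisy covariates in linear models. Qualitative transitivity of dependence under total positivity is studied by Fallat et al. (2017). We borrow from Cai, Low and Xia (2013) both the design-by-design optimality criterion and the device of selecting a window with observations outside it.

**Organization.** Section 2 describes the model. Section 3 treats identification and Section 4 treats inference. Section 5 concludes. All proofs are in the Appendix.

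**Notation.** An *upper set* is a half-line $(t,\infty)$ or $[t,\infty)$, the real line, or the empty set. We write $1_U$ for the indicator that the outcome lies in $U$. For laws on the line, $Q\preceq Q'$ means that $Q'$ stochastically dominates $Q$. We write $a_+:=\max\{a,0\}$, and $|I|$ for the length of an interval $I$.

## 2 Regression discontinuity designs with an affiliated covariate

Let $X\in\mathbb R$ be the score, $D:=1(X\ge0)$ the treatment, $Y(0),Y(1)\in[0,1]$ the potential outcomes and $Z\in[0,1]$ a predetermined covariate. We observe $n$ independent copies of $(X,Y,Z)$, where $Y:=Y(D)$.

A *design* consists of the law $F$ of $X$ and the conditional laws $P_x^d$ of $(Y(d),Z)$ given $X=x$, for $x\in\mathbb R$ and $d\in\{0,1\}$. The laws $P_x^0$ and $P_x^1$ have the same covariate marginal $Q_x$. There is no restriction on $F$. Let $\mu_d(x)$ and $\mu_Z(x)$ be the two means under $P_x^d$, and let $\gamma_d(x)$ be the covariance. Define
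$$
\vartheta:=\mu_1(0)-\mu_0(0),\qquad \gamma:=\min\{\gamma_0(0),\gamma_1(0)\}.
$$
The parameter of interest is $\vartheta$, the average effect at the cutoff.

**Assumption 1.** For each $d$, the outcome $Y(d)$ has a positive conditional density $p_d(y\mid x)$ with respect to a $\sigma$-finite measure $\nu_d$ on a Borel subset of $[0,1]$. Let $K_d(\cdot\mid y,x)$ be the law of $Z$ given $(Y(d),X)=(y,x)$.

- (a) For $x<x'$, the ratio $p_d(y\mid x')/p_d(y\mid x)$ is nondecreasing in $y$.
- (b) For $y<y'$, $K_d(\cdot\mid y,x)\preceq K_d(\cdot\mid y',x)$.
- (c) For $x<x'$, $K_d(\cdot\mid y,x)\preceq K_d(\cdot\mid y,x')$.

Part (c) says that among units with the same potential outcome, those with higher scores do not tend to have lower covariates. The assumption implies that $\mu_d$, $\mu_Z$ and $Q_x$ are nondecreasing in $x$, but any of them may jump. It is preserved by strictly increasing transformations of each variable. Boundedness of $Z$ is therefore a normalization, and for an unbounded outcome the results apply to its bounded increasing transformations.

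We call a design *affiliated* (Milgrom and Weber, 1982) if two conditions hold. First, $P_x^d$ has a positive density $\exp\ell_d(x,y,z)$, with finite marginal densities, with respect to a product measure $\nu_d\otimes\nu$. Second, $\ell_d$ has nonnegative mixed differences in each pair of arguments. For $x<x'$ and $z<z'$, the mixed difference is
$$
\mathrm D_{xz}\ell_d:=\ell_d(x',y,z')-\ell_d(x',y,z)-\ell_d(x,y,z')+\ell_d(x,y,z),
$$
and $\mathrm D_{xy}$, $\mathrm D_{yz}$ are defined in the same way. We use the following result of Karlin and Rinott (1980).

> **(KR)** If the logarithm of a positive function has nonnegative mixed differences in every pair of arguments, then so does the logarithm of any finite marginal obtained by integrating out an argument.

By (KR), affiliation implies Assumption 1(a). It implies (b) and (c) because the likelihood ratio order implies stochastic dominance.

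For jointly normal variables, affiliation means that all partial correlations are nonnegative. It also holds if $X$, $Z$ and $Y(d)$ are conditionally independent given a scalar ability and each has a positive density with a monotone likelihood ratio in that ability. A natural example is an admission score, an earlier test and a later achievement.

## 3 Identification from covariate balance

### 3.1 Imbalance bounds the bias

A *window* is a probability measure $W$ on scores. Let $P_W^d:=\int P_x^d\,W(dx)$, and write $\mu_d(W)$, $\mu_Z(W)$ and $\gamma_d(W)$ for the means and the covariance under this law. When $\gamma_d(W)>0$, define
$$
\Lambda_d(W):=\sup_U\frac{\mathrm{Cov}(Y(d),1_U)}{\mathrm{Cov}(Z,1_U)}.\tag{1}
$$
The covariances are taken under $P_W^d$, and $U$ ranges over upper sets with probability strictly between zero and one.

**Theorem 1.** *Let Assumption 1 hold. Fix $d$, $x$ and a window $W$ concentrated on $(-\infty,x]$ or on $[x,\infty)$. Put $\delta:=|\mu_Z(x)-\mu_Z(W)|$.*

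*(a) If $\gamma_d(W)>0$, then*
$$
|\mu_d(x)-\mu_d(W)|\le\Lambda_d(W)\,\delta\qquad\text{and}\qquad\Lambda_d(W)\le1/\gamma_d(W).
$$
*Moreover, the laws of $Y(d)$ under $P_x^d$ and $P_W^d$ are within $\delta/\gamma_d(W)$ in total variation.*

*(b) $\gamma_d(W)\ge\gamma_d(x)-\delta$.*

Take a control window $W_-$ on $(-\infty,0)$ and a treated window $W_+$ on $[0,\infty)$, with $\gamma_0(W_-)>0$ and $\gamma_1(W_+)>0$. Let $\Delta_Y:=\mu_1(W_+)-\mu_0(W_-)$ and $\Delta_Z:=\mu_Z(W_+)-\mu_Z(W_-)$. Applying Theorem 1 at $x=0$ on each side and adding gives
$$
\Delta_Y-\max\{\Lambda_0(W_-),\Lambda_1(W_+)\}\,\Delta_Z\ \le\ \vartheta\ \le\ \Delta_Y.\tag{2}
$$
Both bounds depend only on the distribution of the observed data.

**Remark 1.** Suppose that $\mu_Z$ has equal one-sided limits at zero, which is MY's balance condition, and that $\gamma>0$. Take $W$ to be the point mass at zero in part (a). It follows that the conditional distributions of $Y(0)$ and $Y(1)$ are continuous at the cutoff in total variation. The usual identifying assumption for mean and distributional effects is thus a consequence of balance in one mean. By part (b), $\gamma_d$ is also continuous at zero, so the condition $\gamma>0$ concerns only limits of observable covariances.

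**Remark 2.** The constant (1) cannot be reduced. Reweighting a law in proportion to $1+1_U$ respects the ordering in Assumption 1 and moves the two means in exactly the ratio that appears in (1). For a binary outcome, $1/\Lambda_d(W)$ is the slope in the regression of the covariate on the outcome.

To compare with ordinary adjustment, consider a normal pair $(Y(0),Z)$ with unit variances and correlation $\rho\in(0,1)$. A shift of its mean by $(b,\Delta_Z)$ respects affiliation if and only if $\rho\Delta_Z\le b\le\Delta_Z/\rho$. Regression adjustment subtracts the smallest possible bias, and (2) supplies the largest.

**Remark 3.** Each part of Assumption 1 is needed. Let both potential outcomes be uniform on $\{0,\frac12,1\}$ at every score, and let $Z$ be binary with conditional means $m$ given the outcome. Now change the law of $(Y(0),Z)$ on $x\ge0$ as follows.

| Condition that fails | Original $m$ | New outcome probabilities | New $m$ |
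|---|---|---|---|
| (a), although stochastic dominance holds | $(0,\frac34,\frac34)$ | $(\frac13,\frac16,\frac12)$ | unchanged |
| (b) | $(0,1,\frac12)$ | $(\frac14,\frac14,\frac12)$ | unchanged |
| (c) | $(\frac14,\frac12,\frac34)$ | $(\frac14,\frac14,\frac12)$ | $(0,\frac12,\frac34)$ |

In each row the other two conditions hold, $\mu_Z\equiv\frac12$ and $\gamma>0$. The change alters $\vartheta$ but not the law of the data.

### 3.2 Sharp bounds under imbalance

Let $x_-<0$ satisfy $F((x_-,0))=0$. For a discrete score, $x_-$ is the last control value and zero is the first treated value. A continuous score fits this setting if the control law has a left limit that also satisfies Assumption 1. In that case we subtract one from all control scores and place the limit at $x_-=-1$.

The *identified set* collects the values of $\vartheta$ over all designs that satisfy Assumption 1 and share $F$, $(P_x^0)_{x\le x_-}$ and $(P_x^1)_{x\ge0}$. Write $P:=P_{x_-}^0$ and define
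$$
\bar\mu:=\inf_\zeta\Big\{\int\zeta\,dQ_0+\sup_U\mathrm E_P\big[Y-\zeta(Z)\mid Y\in U\big]\Big\}.\tag{3}
$$
Here $\zeta$ ranges over continuous nondecreasing functions on $[0,1]$, and $U$ over upper sets of positive probability.

**Theorem 2.** *Under Assumption 1, the identified set is an interval whose closure is*
$$
[\mu_1(0)-\bar\mu,\ \mu_1(0)-\mu_0(x_-)].
$$

**Remark 4.** Formula (3) is a covariate adjustment. Any increasing $\zeta$ gives a valid bound once the mean control residual is replaced by its largest mean over an upper tail of the outcome. The choice $\zeta(z)=\Lambda_0(x_-)z$ recovers the lower bound in (2), and optimizing over $\zeta$ exhausts the information in the model.

## 4 Inference without a smoothness bound

### 4.1 Window selection and the confidence interval

Let $n_0$ be the size of the smaller treatment group. If $n_0<2$, report $[-1,1]$. Otherwise rank the units on each side by their distance from the cutoff, breaking ties by index.

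For each $j\ge0$ with $2^{j+1}\le n_0$, *block $j$* consists of the units with ranks $2^j+1,\dots,2^{j+1}$ on each side. Let $T_j$ be the treated mean minus the control mean of $Z$ in this block. Select
$$
\hat\jmath:=\max\{j:T_j\le2\cdot2^{-j/2}\},\qquad N:=2^{\hat\jmath}.
$$
Block zero always passes this test, so $\hat\jmath$ is well defined.

Now use the $N$ units nearest to the cutoff on each side. Let $\hat\Delta_Y$ and $\hat\Delta_Z$ be the differences in sample means. Let $\hat\gamma$ be the smaller of the two sample covariances of $Y$ and $Z$, computed with divisor $N$. For $\alpha\in(0,1)$, put
$$
a:=\sqrt{\tfrac12\log(12/\alpha)},\qquad\eta:=\frac a{\sqrt N},\qquad\hat b:=\frac{(\hat\Delta_Z+2\eta)_+}{\hat\gamma-3\eta},
$$
with $\hat b:=\infty$ if $\hat\gamma\le3\eta$. The confidence interval is
$$
CI_\alpha:=\big[\hat\Delta_Y-2\eta-\hat b,\ \hat\Delta_Y+2\eta\big]\cap[-1,1].\tag{4}
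$$

### 4.2 Coverage and adaptation

For $\epsilon>0$, define
$$
A_\epsilon^-:=\{x<0:|\mu_Z(x)-\mu_Z(0)|<\epsilon\},\qquad A_\epsilon^+:=\{x\ge0:|\mu_Z(x)-\mu_Z(0)|<\epsilon\},
$$
and, with $\inf\emptyset=\infty$,
$$
\omega_n:=\inf\big\{\epsilon>0:\ n\epsilon^2\min\{F(A_\epsilon^-),F(A_\epsilon^+)\}\ge1\big\}.
$$

**Theorem 3.** *The following hold for every $n$ and every design satisfying Assumption 1.*

*(a) $\Pr[\vartheta\in CI_\alpha\mid X_1,\dots,X_n]\ge1-\alpha$.*

*(b) If $\gamma>0$, then for a universal constant $C$,*
$$
\mathrm E|CI_\alpha|\le C\sqrt{\log(12/\alpha)}\,\min\Big\{1,\frac{\omega_n}\gamma\Big\}.
$$

**Remark 5.** Suppose that $F$ puts mass arbitrarily close to the cutoff on both sides. Then $\omega_n\to0$ whenever the covariate is balanced, with no further smoothness.

For rates, suppose that near zero the score has a density bounded away from zero and $|\mu_Z(x)-\mu_Z(0)|\le\delta_0+M|x|^\beta$. Then
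$$
\omega_n\le\delta_0+O\big(n^{-\beta/(2\beta+1)}\big).
$$
The interval attains this length without knowledge of $\delta_0$, $M$ or $\beta$. If $\mu_Z$ is constant near the cutoff, as under local randomization, the length is $O(n^{-1/2})$. An imbalance $\delta_0$ compatible with Assumption 1, whether local or fixed, lengthens the interval but does not affect the coverage guarantee.

**Remark 6.** No correction for bandwidth snooping (Armstrong and Kolesár, 2018b) is needed, because the decision to select a window uses only units outside it. For the same reason, coverage is preserved if (4) is replaced by any sharper interval that uses only the selected units and is valid for a fixed window given the scores. To obtain coverage simultaneously over all windows, one can use (4) at each $N$ with $\alpha$ replaced by $\alpha/(N(N+1))$.

**Remark 7.** Suppose that $k$ covariates each satisfy Assumption 1. The intersection of their intervals at level $\alpha/k$ is valid. Its expected length is at most $C\sqrt{\log(12k/\alpha)}$ times the smallest of their ratios $\omega_n/\gamma$.

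### 4.3 Optimality at each design

**Assumption 2.** The design is affiliated. There is $L\ge1$ such that, for all $x<x'$, $y<y'$ and $z<z'$:

- (a) $\mathrm D_{xz}\ell_d\ge(\mu_Z(x')-\mu_Z(x))(z'-z)/L$ for $d=0,1$.
- (b) $\mathrm D_{yz}\ell_0(0,\cdot,\cdot)\le L\gamma\,(z'-z)$.
- (c) $\mathrm E[\mathrm{Var}(Y(0)\mid Z)]\ge1/L$ under $P_0^0$.

Part (a) says that some of the dependence between the score and the covariate remains after conditioning on the outcome. Part (b) says that $\gamma$ measures the dependence between the outcome and the covariate up to a constant. Part (c) says that the covariate does not determine the outcome.

For example, let the outcomes and the covariate be nondegenerate. Let each $\ell_d$ be twice continuously differentiable on a compact box, with positive mixed derivatives, and constant in $x$ outside it. Then Assumption 2 holds. It continues to hold, with the same $L$, when $P_x^d$ is replaced by $P_{g(x)}^d$ for any nondecreasing $g$ with $g(0)=0$. Hence it imposes no smoothness in the score.

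**Theorem 4.** *Let the design $S$ satisfy Assumption 2, and let $\alpha\le1/4$. Let $I$ be any confidence interval with coverage at least $1-\alpha$ at all affiliated designs with the same score distribution as $S$. Then, for every $n$,*
$$
\mathrm E_S|I|\ge\frac1{40L^3}\min\Big\{1,\frac{\omega_n}\gamma\Big\},
$$
*where the minimum is one if $\gamma=0$. If the laws $P_x^d$ of $S$ are continuous at $x=0$ in total variation, it suffices that $I$ have coverage at the affiliated designs that also have this property.*

**Remark 8.** Theorems 3 and 4 determine the optimal length in both $\omega_n$ and $\gamma$. The competitor $I$ may be built with knowledge of $S$, and it needs only unconditional coverage over a smaller model. The last sentence of Theorem 4 shows that adding the conventional assumptions of continuity and exact balance would not improve the order of the length.

**Remark 9.** Consider log densities $xz+\rho yz$, up to normalization, for $|x|\le1$ and $(y,z)\in[0,1]^2$. They satisfy Assumption 2 with one $L$ for all $\rho\in[0,1]$, and $\gamma$ is of order $\rho$. At $\rho=0$, no valid interval can shrink. Monotonicity alone is therefore not enough, and the covariate must predict the outcome.

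## 5 Conclusion and further discussion

Under positive dependence, covariate balance identifies the RD effect and determines how precisely it can be learned. The reason is that the cutoff is a boundary point for each potential outcome but an interior point for the covariate. A monotone regression can be bounded from both sides at an interior point, and Theorem 1 transfers these bounds to the outcomes.

Two extensions follow directly. Applying Theorem 1 at $x\ne0$ bounds effects away from the cutoff. In a fuzzy design, if Assumption 1 holds for the outcome and for take-up under each assignment, two intervals of the form (4) give a confidence set for the ratio of their effects. We do not claim that either extension is sharp.

The best constant in Theorem 3 remains open. Empirical likelihood within the selected window, in the manner of MY, is a natural way to shorten the interval. We have not studied that procedure or evaluated (4) numerically.

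## Appendix: Proofs

We repeatedly use the fact that two nondecreasing functions of one random variable have nonnegative covariance. We also use two bounds of Hoeffding (1963). For $V\in[0,1]$, $\log\mathrm Ee^{t(V-\mathrm EV)}\le t^2/8$. For independent $V_i$ with ranges of lengths $c_i$,
$$
\Pr\Big[\sum_i(V_i-\mathrm EV_i)\ge t\Big]\le\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).
$$

### A. Proof of Theorem 1

**Lemma 1.** *Let $(Y,Z)\in[0,1]^2$ with $\mathrm E[Z\mid Y=y]$ nondecreasing. If $U$ is an upper set and $u:=\Pr[Y\in U]$, then*
$$
\mathrm{Cov}(Z,1_U)\ge u(1-u)\,\mathrm{Cov}(Y,Z).
$$

*Proof.* Put $c(U):=\mathrm{Cov}(Z,1_U)\ge0$. We may assume $0<u<1$. Let $V$ be another upper set with probability in $(0,1)$. If $U\subseteq V$, then
$$
c(U)/u=\mathrm E[Z\mid Y\in U]-\mathrm EZ\ge\mathrm E[Z\mid Y\in V]-\mathrm EZ\ge c(V).
$$
If $V\subseteq U$, then
$$
c(U)/(1-u)=\mathrm EZ-\mathrm E[Z\mid Y\notin U]\ge\mathrm EZ-\mathrm E[Z\mid Y\notin V]\ge c(V).
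$$
Thus $c(U)\ge u(1-u)c(V)$ for every upper set $V$. Since $\mathrm{Cov}(Y,Z)=\int_0^1c((t,\infty))\,dt$, the lemma follows. ∎

Drop the index $d$, and let $m(y,x)$ be the mean of $K(\cdot\mid y,x)$. The reflection $(X,Y,Z)\mapsto(-X,1-Y,1-Z)$ preserves Assumption 1, the covariances and (1).

*Part (a).* By reflection, assume that $W$ is concentrated on $(-\infty,x]$. Let $p_W(y):=\int p(y\mid s)W(ds)$, and discard the null set on which it is infinite. By Assumption 1(a), $r(y):=p(y\mid x)/p_W(y)$ is nondecreasing.

Under the window, the law of the score given $Y=y$ is proportional to $p(y\mid s)W(ds)$. By Assumption 1(a), it increases with $y$ in the likelihood ratio order. By (b) and (c), $m_W(y):=\mathrm E_W[Z\mid Y=y]$ is therefore nondecreasing, and $m_W(y)\le m(y,x)$.

Write $r=\int_0^\infty1_{U_t}\,dt$, where $U_t:=\{r>t\}$ is an upper set on the outcome space. Since $\mathrm E_Wr=1$,
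$$
\delta\ge\mathrm E_W[r(Y)m_W(Y)]-\mathrm E_WZ=\int_0^\infty\mathrm{Cov}_W(Z,1_{U_t})\,dt.\tag{5}
$$
Similarly, for any measurable $g$ with values in $[0,1]$,
$$
\mathrm E_xg(Y)-\mathrm E_Wg(Y)=\int_0^\infty\mathrm{Cov}_W(g(Y),1_{U_t})\,dt.\tag{6}
$$
Taking $g(y)=y$ and using (1) and (5) gives the bound on the means.

For general $g$ and an upper set $U$ of probability $u$, Lemma 1 gives
$$
|\mathrm{Cov}_W(g(Y),1_U)|\le u(1-u)\le\mathrm{Cov}_W(Z,1_U)/\gamma(W).
$$
This proves $\Lambda(W)\le1/\gamma(W)$. Together with (5) and (6), it also proves the total variation bound.

*Part (b).* Let $x<x'$. Let $R,R'$ be the outcome laws at these scores, and put $m:=m(\cdot,x)$ and $m':=m(\cdot,x')$. We claim that for upper sets $U$ and $V$,
$$
\mathrm{Cov}_R(1_U,1_V)-\mathrm{Cov}_{R'}(1_U,1_V)\le R'(V)-R(V).\tag{7}
$$
If $U\subseteq V$, the left side equals $R(U)(1-R(V))-R'(U)(1-R'(V))$. Because $R'(U)\ge R(U)$, it is at most $R(U)(R'(V)-R(V))$.

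If $V\subseteq U$, the same argument bounds the left side by $R(V)(R'(U)-R(U))$. When $R(V)>0$, the likelihood ratio order gives $R'(U)/R(U)\le R'(V)/R(V)$, so this is again at most $R(U)(R'(V)-R(V))$. The case $R(V)=0$ is trivial. This proves (7).

Take $U=(t,\infty)$ and $V=\{m>s\}$ in (7), and integrate over $(s,t)\in[0,1]^2$:
$$
\mathrm{Cov}_R(Y,m)-\mathrm{Cov}_{R'}(Y,m)\le\mathrm E_{R'}m-\mathrm E_Rm.
$$
Since $m'\ge m$ and $Y\in[0,1]$, we also have
$$
\mathrm{Cov}_{R'}(Y,m)-\mathrm{Cov}_{R'}(Y,m')\le\mathrm E_{R'}[m'-m].
$$
Adding gives $\gamma(x)-\gamma(x')\le\mu_Z(x')-\mu_Z(x)$. By reflection, $|\gamma(x)-\gamma(x')|\le|\mu_Z(x)-\mu_Z(x')|$.

Both conditional means are nondecreasing in the score, so the law of total covariance gives
$$
\gamma(W)\ge\int\gamma(s)\,W(ds)\ge\gamma(x)-\int|\mu_Z(s)-\mu_Z(x)|\,W(ds).
$$
The last integral equals $\delta$ because $W$ lies on one side of $x$. ∎

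### B. Proof of Theorem 2

Write $P_U:=P(\cdot\mid Y\in U)$. Let $rP$ denote the law with density $r(y)$ with respect to $P$.

*Step 1: validity.* In any admissible design, $r:=p_0(\cdot\mid0)/p_0(\cdot\mid x_-)$ is nondecreasing, so $\mu_0(0)\ge\mu_0(x_-)$. The representation $r=\int_0^\infty1_{U_t}dt$ shows that $rP$ is a mixture of the laws $P_U$. By Assumption 1(c),
$$
\mu_0(0)-\int\zeta\,dQ_0\le\mathrm E_{rP}[Y-\zeta(Z)]\le\sup_U\mathrm E_{P_U}[Y-\zeta(Z)].
$$
Hence $\mu_0(0)\le\bar\mu$.

*Step 2: nearly extremal weights.* Let $\mathcal K$ be the weakly closed convex hull of the laws $P_U$. It is compact. We use the minimax theorem of Sion (1958) in this form: for a payoff that is affine and continuous in each argument, a maximum over a compact convex set commutes with an infimum over a convex set. It gives
$$
\bar\mu=\max_{\pi\in\mathcal K}\inf_\zeta\Big\{\mathrm E_\pi Y+\int\zeta\,dQ_0-\mathrm E_\pi\zeta(Z)\Big\}.
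$$
The infimum is $\mathrm E_\pi Y$ if the covariate marginal of $\pi$ is dominated by $Q_0$, and is $-\infty$ otherwise. So some $\pi\in\mathcal K$ satisfies this domination and has $\mathrm E_\pi Y=\bar\mu$.

Choose nondecreasing densities $r_k$ with $r_kP\to\pi$ weakly. Let $y^*$ be the essential supremum of $Y$ under $P$, and fix $t<y^*$. On $\{y>t\}$, replace $r_k$ by its conditional mean on that set. The new density has three properties:

- It is nondecreasing and bounded by $1/P(Y>t)$.
- It changes the mean of $Y$ by at most $y^*-t$.
- It does not increase the mean of any nondecreasing function of $Y$. By Assumption 1(b), it therefore does not increase the mean of any $\zeta(Z)$.

Helly's selection theorem and bounded convergence now give a nondecreasing density $r$ such that $\mathrm E_{rP}Y\ge\bar\mu-(y^*-t)$ and the covariate marginal of $rP$ is dominated by $Q_0$.

The constant density also satisfies this domination. We mix with it and let $t$ approach $y^*$. Every value in $[\mu_0(x_-),\bar\mu)\cup\{\mu_0(x_-)\}$ then equals $\mathrm E_{rP}Y$ for some positive nondecreasing density $r$ such that the covariate marginal $R$ of $rP$ satisfies $R\preceq Q_0$.

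*Step 3: construction of a design.* Fix such an $r$. On $(x_-,0)$, set both conditional laws equal to their values at $x_-$. For $x\ge0$, redefine $P_x^0$ as follows. Draw $(Y(0),Z')\sim rP$ and an independent uniform variable $V$. Put
$$
H:=R([0,Z'))+V\,R(\{Z'\}),\qquad Z:=\max\{Z',Q_x^{-1}(H)\},
$$
where $Q_x^{-1}$ is the quantile function. Leave everything else unchanged.

The variable $H$ is uniform, and $R^{-1}(H)=Z'$ almost surely. Since $R\preceq Q_0\preceq Q_x$, we have $Z=Q_x^{-1}(H)$ almost surely, so $Z\sim Q_x$. For fixed $V$, the variable $Z$ is nondecreasing in $Z'$ and in $x$, and is at least $Z'$. This gives Assumption 1(b) and (c). Monotonicity of $r$ gives (a). The new design is admissible and has $\mu_0(0)=\mathrm E_{rP}Y$. ∎

### C. Proof of Theorem 3

Condition on the scores until Step 4. The pairs $(Y_i,Z_i)$ are then independent. If $n_0<2$ the interval always covers, so assume $n_0\ge2$ in Steps 1 and 2.

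*Step 1: coverage.* The event $\{\hat\jmath=j\}$ depends only on units with ranks above $2^j$. Conditioning on it therefore leaves the law of the selected units unchanged.

Let $W_-$ and $W_+$ be the empirical distributions of the selected scores. Consider the six sample means of $Y$, $Z$ and $YZ$ on the two sides. Their expectations are the corresponding moments of $P_{W_-}^0$ and $P_{W_+}^1$. Let $\xi$ be the largest of their absolute errors. Hoeffding's inequality and the variance bound $1/(4N)$ give
$$
\Pr[\xi>\eta\mid\hat\jmath]\le12e^{-2a^2}=\alpha,\qquad\mathrm E[\xi\mid\hat\jmath]\le3N^{-1/2}.
$$
Also,
$$
|\hat\Delta_Y-\Delta_Y|\le2\xi,\qquad|\hat\Delta_Z-\Delta_Z|\le2\xi,\qquad|\hat\gamma-\min\{\gamma_0(W_-),\gamma_1(W_+)\}|\le3\xi.
$$
Suppose that $\xi\le\eta$. The upper endpoint of (4) is valid because $\vartheta\le\Delta_Y$ by monotonicity. If $\hat b=\infty$, the lower endpoint is trivially valid. Otherwise both window covariances are at least $\hat\gamma-3\eta>0$, and validity follows from (2) and Theorem 1(a). This proves (a).

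*Step 2: length in the selected window.* Let $\delta_k$ be the difference between the values of $\mu_Z$ at the treated and control scores of rank $k$. It is nondecreasing in $k$, and $\Delta_Z\le\delta_N$. Put $s:=\delta_N+3\xi+3\eta$. Using Theorem 1(b) for the first inequality,
$$
\hat\gamma-3\eta\ge\gamma-s,\qquad(\hat\Delta_Z+2\eta)_+\le s.
$$
If $s\le\gamma/2$, then $|CI_\alpha|\le4\eta+2s/\gamma\le4s/\gamma$. If $s>\gamma/2$, then $|CI_\alpha|\le2\le4s/\gamma$. Hence
$$
\mathrm E|CI_\alpha|\le\frac4\gamma\,\mathrm E\big[\delta_N+(9+3a)N^{-1/2}\big].\tag{8}
$$

*Step 3: the selected window is nearly optimal.* Put
$$
w:=\min_{1\le k\le n_0}\{\delta_k+k^{-1/2}\},
$$
with $w:=\infty$ if $n_0=0$. Suppose first that $w\le1/2$. Let $j^*$ be the largest integer with $2^{j^*+1}\le w^{-2}$, so that $2^{-j^*/2}<2w$. The minimizing $k$ is at least $w^{-2}$. Block $j^*$ therefore exists, and $\delta_{2^{j^*+1}}\le w$.

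Let $t_j:=\mathrm ET_j$. Monotonicity gives $\delta_{2^j}\le t_j\le\delta_{2^{j+1}}$. For $j\le j^*$ we have $t_j\le w\le2^{-j/2}$, so by Hoeffding's inequality block $j$ fails the test with probability at most $e^{-1}$. The blocks are independent, so $\Pr[\hat\jmath\le j^*-i]\le e^{-i}$. It follows that
$$
\mathrm EN^{-1/2}\le2^{-j^*/2}\sum_{i\ge0}(\sqrt2/e)^i\le5w.
$$
If $\hat\jmath\le j^*$, then $\delta_N\le w$. If $\hat\jmath=j>j^*$, block $j$ has passed, so $\delta_N\le t_j\le2\cdot2^{-j/2}+|T_j-t_j|$. Since $\mathrm E|T_j-t_j|\le2^{-j/2}$,
$$
\mathrm E\delta_N\le w+3\sum_{j>j^*}2^{-j/2}\le16w.
$$
Substituting in (8) gives
$$
\mathrm E\big[|CI_\alpha|\mid X_1,\dots,X_n\big]\le(244+60a)\min\{1,w\}/\gamma.\tag{9}
$$
This also holds when $w>1/2$, since $|CI_\alpha|\le2$.

*Step 4: averaging over the scores.* Assume $\omega_n<\infty$, since otherwise (b) is trivial. Fix $\epsilon>\omega_n$, and let $k_\pm$ be the numbers of scores in $A_\epsilon^\pm$. If $k:=\min\{k_-,k_+\}\ge1$, then $\delta_k\le2\epsilon$. Whether or not $k\ge1$,
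$$
\min\{1,w\}\le2\epsilon+\sqrt{2/(k_-+1)}+\sqrt{2/(k_++1)}.
$$
The counts are binomial, so $\mathrm E[1/(k_\pm+1)]\le1/(nF(A_\epsilon^\pm))\le\epsilon^2$. By Jensen's inequality, $\mathrm E\min\{1,w\}\le5\epsilon$. Let $\epsilon\downarrow\omega_n$ and combine this with (9) and $|CI_\alpha|\le2$. ∎

### D. Proof of Theorem 4

We first introduce an imbalance too small to detect. We then show that it can conceal a change in the counterfactual mean that is larger by a factor of order $1/\gamma$. Throughout, $\mu_Z$, $Q_x$, $\ell_d$ and $\gamma$ refer to $S$.

*Step 1: an undetectable imbalance.* Fix $0<\epsilon<\min\{1,\omega_n\}$ and put $\kappa:=1/(2L)$. For at least one choice of sign, $n\epsilon^2F(A_\epsilon^\pm)<1$. With that sign, define
$$
\theta(x):=\pm\kappa\big(\epsilon-|\mu_Z(x)-\mu_Z(0)|\big)\,1(x\in A_\epsilon^\pm).
$$
For either sign and all $x<x'$,
$$
\theta(x')-\theta(x)\ge-\kappa\big(\mu_Z(x')-\mu_Z(x)\big)+\kappa\epsilon\,1(x<0\le x').\tag{10}
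$$
Let $S_1$ have score law $F$ and log densities $\ell_d(x,y,z)+\theta(x)z-c(x)$, where $c(x):=\log\int e^{\theta(x)z}Q_x(dz)$. Its two conditional laws share a covariate marginal. It is affiliated by (10) and Assumption 2(a).

The Kullback–Leibler divergence between the laws of the sample under $S$ and $S_1$ is
$$
n\int\big(c(x)-\theta(x)\mu_Z(x)\big)F(dx)\le\frac n8\int\theta^2\,dF\le\frac{\kappa^2}8.
$$
By Pinsker's inequality, their total variation distance is at most $\kappa/4\le1/8$.

*Step 2: a hidden change in the counterfactual.* Put $\lambda:=\min\{1,\kappa\epsilon/(L\gamma)\}$, with $\lambda:=1$ if $\gamma=0$. Define
$$
\Psi(t,z):=\log\int e^{\ell_0(0,y,z)+ty}\,\nu_0(dy),\qquad G_{t,z}(dy):=e^{\ell_0(0,y,z)+ty-\Psi(t,z)}\,\nu_0(dy).
$$
Obtain $S_2$ from $S_1$ by giving $Y(0)$ the conditional law $G_{\lambda,z}$ given $(Z,X)=(z,x)$ for every $x\ge0$. The covariate marginals are unchanged. Since $Y(0)$ is unobserved there, $S_1$ and $S_2$ generate the same law of the data.

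For $z<z'$, Assumption 2(b) shows that the log likelihood ratio of $G_{t,z'}$ to $G_{t,z}$ has a range of length at most $L\gamma(z'-z)$. Along the exponential path between these two laws, the derivative of the mean of $Y$ is the covariance of $Y$ with that log ratio. Their means therefore differ by at most $L\gamma(z'-z)$. Since $\partial_t\Psi(t,z)$ is the mean of $G_{t,z}$, the function
$$
z\mapsto(t'-t)L\gamma z-\Psi(t',z)+\Psi(t,z)\tag{11}
$$
is nondecreasing whenever $t<t'$.

*Step 3: $S_2$ is affiliated.* Only $d=0$ needs checking. The mixed differences in $(y,z)$ are mixed differences of $\ell_0$, and so are nonnegative. It remains to show that the increment of the log density from $x$ to $x'>x$ is nondecreasing in $y$ and in $z$. Increments add, so three cases suffice. We omit terms that depend on neither $y$ nor $z$.

*Case $x<x'<0$.* The increment is that of $S_1$.

*Case $x<x'=0$.* The increment is
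$$
\ell_0(0,y,z)-\ell_0(x,y,z)+(\theta(0)-\theta(x))z+\lambda y-\Psi(\lambda,z)+\Psi(0,z).
$$
It is nondecreasing in $y$ because $S$ is affiliated. It is nondecreasing in $z$ by Assumption 2(a), (10), (11) and $\lambda L\gamma\le\kappa\epsilon$.

*Case $0\le x<x'$.* Let $q(z\mid x):=\int e^{\ell_0(x,y,z)}\nu_0(dy)$. The increment is
$$
\log q(z\mid x')-\log q(z\mid x)+(\theta(x')-\theta(x))z.
$$
Applying (KR) to $\exp\{\ell_0(x,y,z)-\mu_Z(x)z/L\}$ shows that $\log q$ satisfies the bound in Assumption 2(a). By (10), the increment is nondecreasing in $z$.

*Step 4: separation of the effects.* We have $\partial_t^2\Psi(t,z)=\mathrm{Var}_{G_{t,z}}(Y)$. For $t\in[0,1]$, the density of $G_{t,z}$ with respect to $G_{0,z}$ is at least $e^{-1}$, so its variance is at least $e^{-1}$ times that of $G_{0,z}$. The covariate law of $S_1$ at zero likewise has density at least $e^{-1}$ with respect to $Q_0$. By Assumption 2(c),
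$$
\vartheta(S_1)-\vartheta(S_2)\ge\frac\lambda{e^2L}.
$$
Under the law of the data shared by $S_1$ and $S_2$, the interval $I$ contains both effects with probability at least $1-2\alpha\ge1/2$. By Step 1, it does so under $S$ with probability at least $3/8$. Therefore
$$
\mathrm E_S|I|\ge\frac{3\lambda}{8e^2L}\ge\frac1{40L^3}\min\Big\{1,\frac\epsilon\gamma\Big\}.
$$
Let $\epsilon\uparrow\min\{1,\omega_n\}$. Since $\gamma\le1/4$, this gives the stated bound.

*Step 5: continuous alternatives.* Suppose that $S$ is continuous at zero in total variation. Then $S_1$ and $S_2$ are right-continuous there. We make them left-continuous by inserting a short path.

For $s\in[0,1]$, take the laws of $S$ at zero and tilt the covariate with coefficient $\theta(0)-(1-s)\kappa\epsilon$. For $S_2$, also use $G_{s\lambda,z}$ as the conditional law of $Y(0)$. By (11), the increments of the log densities in $s$ are nondecreasing in $y$ and $z$. By (10) and Assumption 2(a), so are the increments from any $x<0$ to $s=0$. At $s=1$ the path reaches the laws of $S_i$ at zero.

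For $\iota>0$, place this path linearly on $[-\iota,0]$, and compress the laws previously on $[-2\iota,0)$ into $[-2\iota,-\iota)$. Keep $F$ unchanged. The resulting designs are affiliated, are continuous at zero, and have effects $\vartheta(S_1)$ and $\vartheta(S_2)$. Their sample laws are within $nF([-2\iota,0))$ of those of $S_1$ and $S_2$ in total variation. Letting $\iota\downarrow0$ shows that $I$ has coverage at least $1-\alpha$ at $S_1$ and $S_2$, so Step 4 applies. ∎
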